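# Fiber sums of Lefschetz fibrations are minimal: a proof by counting preimages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that a fiber sum of two nontrivial relatively minimal Lefschetz fibrations is minimal. An exceptional sphere would degenerate to a holomorphic sphere in one summand that moves freely enough to be pushed through a node of a singular fiber. Its projection to the base would then have degree $d$ but take one value $d+1$ times. Symplectic minimality is obtained without gauge theory.

## 1. Introduction

All Lefschetz fibrations in this paper have closed oriented total space, base $S^2=\mathbb P^1$, connected fibers, and at most one critical point in each fiber. A fibration is *nontrivial* if it has a critical point. It is *relatively minimal* if no fiber contains a sphere of square $-1$. We write $F$ for the fiber class.

**Theorem 1.** *Let $X$ be a fiber sum, with any gluing map, of two nontrivial relatively minimal Lefschetz fibrations $f_i\colon X_i\to\mathbb P^1$ of genus $g$. Then:*

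1. *$X$ has a symplectic form for which no embedded symplectic sphere has square $\ge -1$.*
2. *$X$ is minimal: it contains no smoothly embedded sphere of square $-1$.*

Part 1 also shows that this symplectic manifold is neither rational nor ruled, which is the main content of [B, Corollary 2].

### Previous proofs

Minimality was conjectured by Stipsicz [S1]. He and Smith [Sm] treated spheres that are sections. I know of two proofs of the full statement.

* **Usher [U]** treats all symplectic sums along surfaces of positive genus. Relative Gromov–Witten theory reduces the problem to the inequality $c_1(A)\le F\cdot A$ for holomorphic spheres in the summands. He proves this inequality in five cases. The cases use Taubes' canonical curve, Liu's theorems for $b^+=1$, and the Friedman–Morgan chamber structure of rational surfaces.
* **Baykur [B]** gave a shorter argument for Lefschetz fibrations. He makes the exceptional sphere a multisection, isotopes it, cuts it along the neck, and doubles its halves in the manifolds $X_i\#_F X_i$. He then uses Stipsicz's theorem that these doubles have $b^+>1$. The Seiberg–Witten adjunction inequality and its counterpart for spheres are applied to the doubled pieces, and a count of pieces gives a contradiction.

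### What is new

The new step is the proof of the Lemma in §3. It obtains Usher's inequality from the fact that a rational function of degree $d$ takes each value $d$ times.

The reduction to this inequality is Usher's idea, and he remarks that it needs only a compactness theorem. We carry it out with ordinary Gromov compactness, by writing the standard degeneration $zw=t$ (see [IP]) inside a union of two products.

The proof therefore needs no Seiberg–Witten inequality, no information about $b^+$, no analysis of rational or ruled summands, and no relative invariants. It also needs no control on how the sphere crosses the neck. Part 1 uses no gauge theory. Gauge theory enters only in passing from symplectic spheres to smooth ones, a step for which both earlier proofs also use it.

As a separate complement, §4 shortens the proof of Baykur's second theorem, on unique decompositions, and removes its exceptional genera.

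## 2. Standard background

A *$J$-sphere* is a nonconstant $J$-holomorphic map from $\mathbb P^1$. Every $J$-sphere covers a *simple* (somewhere injective) one. All stable maps have genus zero. We use Gromov compactness [MS, Chapter 5] and two general facts about a closed connected symplectic 4-manifold $(M,\omega)$.

**Fact A (spheres through points).** *Let $A$ be the class of a simple $J$-sphere for some $\omega$-tame $J$, and let $0\le k<c_1(A)$. Let $J'$ be tamed by a form joined to $\omega$ by a path of symplectic forms. Then any $k$ points of $M$ lie on a $J'$-holomorphic stable map in class $A$.*

This is the usual consequence of automatic transversality [HLS]; see [W, Chapter 7]. Its derivation is recalled in the Appendix. With $k=0$ it applies to any embedded symplectic sphere $S$ with $S^2\ge-1$. Indeed, $S$ is holomorphic for some tame $J$, and $c_1(S)=S^2+2>0$.

**Fact B (Taubes [T], Li [L1]).** *If $M$ contains a smoothly embedded sphere of square $-1$, then it contains an embedded $\omega$-symplectic sphere of square $-1$.*

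So part 2 of Theorem 1 follows from part 1.

**Low genus.** Genus $0$ does not occur, since a singular fiber would consist of two $(-1)$-spheres.

In genus $1$, a nontrivial relatively minimal fibration is an elliptic surface $E(n)$ with $12n$ critical points, by the Kas–Moishezon classification [GS, §8.1]. Hence $X=E(n)$ with $n\ge2$. This is a Kähler surface with canonical class $(n-2)F$, so every holomorphic curve has $c_1\le0$. Fact A now gives part 1.

From here on, $g\ge2$.

**The summands.** Let $D\subset\mathbb C$ be the open unit disc, and let $\Sigma$ be a Riemann surface of genus $g$ with area form $\sigma$. We form the sum using fibered neighborhoods $f_i^{-1}(\overline D)=\Sigma\times\overline D$.

The gluing map is $(x,z)\mapsto(\varphi_z(x),\bar z)$ for a loop $\varphi_z$ in $\mathrm{Diff}^+(\Sigma)$. The components of this group are contractible [EE], so we may take the loop to be constant and absorb it into the second trivialization. The gluing map is then $(x,z)\mapsto(x,\bar z)$.

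The Gompf–Thurston construction ([GS, §10.2]; see the Appendix) gives symplectic forms $\omega_i$ and $\omega_i$-tame almost complex structures $J_i$ on $X_i$, and an area form $\tau$ on $\mathbb P^1$, such that:

* $f_i$ is $J_i$-holomorphic, and $J_i$ is standard in the Lefschetz charts;
* on $\Sigma\times D$, the structure $J_i$ is the product structure and $\omega_i=\sigma+\tau$.

## 3. Proof of Theorem 1

**Lemma.** *The class $A$ of any $J_i$-sphere in $X_i$ satisfies $c_1(A)\le F\cdot A$.*

*Proof.* Since $g\ge2$ and $f_i$ is relatively minimal, the normalization of every component of every fiber has positive genus. So no $J_i$-sphere $v$ lies in a fiber, and $f_i\circ v$ is a rational function of degree $F\cdot[v]\ge1$.

We may assume that the given sphere is simple. Put $d=F\cdot A\ge 1$ and suppose that $c_1(A)>d$. Choose $d$ distinct points on a singular fiber $f_i^{-1}(c)$, **one of them the node**. By Fact A, some stable map in class $A$ passes through them. Let $v_1,\dots,v_r$ be its nonconstant components.

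The degrees of the rational functions $f_i\circ v_j$ add up to $d$. Together, these functions therefore take the value $c$ exactly $d$ times, counted with multiplicity. But each of the $d$ chosen points contributes at least $1$. The node contributes at least $2$, because $df_i$ vanishes there. Thus $d\ge d+1$, a contradiction. ∎

*Proof of part 1.* **A family containing $X$.** Glue two products along their common open subset $\Sigma\times D_z\times D_w$, where subscripts name the coordinates:
$$W=(X_1\times D_w)\ \cup\ (D_z\times X_2).$$
The product almost complex structures agree on the overlap, and so do the product forms $\omega_1+\tau$ and $\tau+\omega_2$. They define an almost complex structure $J$ on $W$, tamed by a symplectic form $\Omega$.

The maps $f_1\times\mathrm{id}$ and $\mathrm{id}\times f_2$ define a proper holomorphic map
$$\pi=(z,w)\colon W\longrightarrow U=(\mathbb P^1\times D)\cup(D\times\mathbb P^1).$$
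For $0\le t\le\frac12$, the curve $C_t\subset\mathbb P^1\times\mathbb P^1$ of bidegree $(1,1)$ with affine equation $zw=t$ lies in $U$. Put $Z_t=\pi^{-1}(C_t)$. These sets all lie in one compact subset of $W$, and
$$Z_0=(X_1\times 0)\cup(0\times X_2).$$

For $t>0$, the set $Z_t$ is the union of the graph $w=t/f_1$ over $\{|f_1|>t\}\subset X_1$ and the graph $z=t/f_2$ over $\{|f_2|>t\}\subset X_2$. The two graphs are identified by $(x,z)\mapsto(x,t/z)$, which equals $(x,\bar z)$ on $|z|=\sqrt t$. So the $Z_t$ with $t>0$ form a smooth isotopy of closed $J$-complex, hence symplectic, submanifolds diffeomorphic to $X$.

The graph equations also show that $\pi$ is transverse to $C_t$ for $t>0$. Hence $Z_t$ has normal bundle $\pi^*\mathcal O(1,1)$. Each $X_i\subset Z_0$ has trivial normal bundle. The class $\lambda=c_1(W)-\pi^*c_1(\mathcal O(1,1))$ therefore satisfies
$$\lambda|_{Z_t}=c_1(Z_t)\quad(t>0),\qquad \lambda|_{X_i}=c_1(X_i)-\mathrm{PD}(F).$$

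**The limit.** Suppose that $(Z_{1/2},\Omega)$ contains an embedded symplectic sphere $S$ with $S^2\ge-1$. Then $\lambda(S)=S^2+2>0$.

By Fact A with $k=0$, every $Z_t$ with $t>0$ contains a $J$-holomorphic stable map homologous to $S$ in $W$. These maps have the same area and stay in a compact set. By Gromov compactness, a sequence of them with $t\to0$ converges to a stable map in class $[S]$ with image in $Z_0$.

On each component of the limit, one of the meromorphic functions $z,w$ vanishes identically. So each component lies in $X_1$ or in $X_2$, and the Lemma shows that $\lambda\le0$ on it. Summing over the components gives $\lambda(S)\le0$, a contradiction.

This proves part 1, and part 2 follows from Fact B. ∎

## 4. Complement: unique decompositions

This section is not needed for Theorem 1. Baykur [B, Theorem 3] proves the following statement for $g\notin\{2,3,4,5,7,9,11,13\}$. He uses Stipsicz's determination of the least number of singular fibers when $b^+=1$. Additivity of the signature can replace that input, and then no genus is excluded. The rest of the argument follows [B].

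**Theorem 2.** *Let $g,m\ge2$ and $h=\lfloor g/2\rfloor$, and put*
$$M_g=(\Sigma_h\times S^2)\,\#\,4(g+1-2h)\,\overline{\mathbb{CP}}{}^2 .$$
*There are infinitely many pairwise non-homotopy-equivalent minimal 4-manifolds, each carrying a relatively minimal genus $g$ Lefschetz fibration with the following properties. It is a fiber sum of $m$ indecomposable fibrations. In every decomposition of it into $m$ nontrivial summands, each summand is diffeomorphic to $M_g$.*

We use three published results about a nontrivial relatively minimal genus $g$ fibration on a manifold $Y$.

* **(a)** $c_1^2(Y)\ge4-4g$ [S2].
* **(b)** $c_1^2(Y)\ge2-2g$ unless $Y$ is rational or ruled [L2, Theorem 1].
* **(c)** If $Y$ is an $S^2$-bundle over a surface of genus $k$, possibly blown up, then $2k\le g$ [L2, Proposition 4.4].

We also use the Matsumoto–Cadavid–Korkmaz fibration. It is a nontrivial relatively minimal genus $g$ fibration on $M_g$, and it has a section [K, H].

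*Proof.* Let $X$ be any fiber sum of $m$ copies of this fibration. By Theorem 1, $X$ is minimal, and the fibration on the non-minimal manifold $M_g$ is indecomposable.

Suppose that $X$ decomposes into nontrivial summands $Y_1,\dots,Y_m$. The quantity $c_1^2+8g-8$ is additive under fiber sum, and $c_1^2(M_g)=4-4g$. So (a) forces $c_1^2(Y_i)=4-4g$ for every $i$. By (b), $Y_i$ is an $S^2$-bundle over a surface of some genus $k_i$, blown up $b_i\ge0$ times. From $8-8k_i-b_i=4-4g$ we get $b_i=4(g+1-2k_i)$.

The signature of $Y_i$ is $-b_i$, so additivity of the signature gives $\sum k_i=mh$. By (c), each $k_i\le h$. Hence each $k_i=h$. Since then $b_i>0$, we conclude that $Y_i\cong M_g$.

It remains to produce infinitely many homotopy types. Let $V\subset H=H_1(\Sigma;\mathbb Z)$ be the span of the vanishing cycles of $M_g$. Because there is a section, $H/V=H_1(M_g)=\mathbb Z^{2h}$, where $0<2h<2g$. So $V\otimes\mathbb Q$ and its symplectic orthogonal are proper subspaces of $H\otimes\mathbb Q$. Choose a primitive class $a$ outside both, and represent it by a simple closed curve missing the section. Write $a\cdot V=c\mathbb Z$ with $c>0$.

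Glue the last copy of $M_g$ by the Dehn twist power $t_a^n$, where $n\ge1$, and glue the others by the identity. The sections glue to a section, so
$$H_1(X)=H/(V+t_a^nV)=(H/V)/\langle nc\,a\rangle .$$
The order of the torsion subgroup is a fixed positive multiple of $n$, so it distinguishes these manifolds. ∎

## Appendix: the standard inputs

Nothing here is new. The derivations are included so that the exact forms used above can be checked.

**Fact A.** Add points so that $k=c_1(A)-1$. It suffices to show that the genus zero Gromov–Witten invariant of $A$ with $k$ point constraints is positive. The invariant is unchanged under deformation, and Gromov compactness passes from generic data to arbitrary $J'$ and arbitrary points.

For generic data, the invariant is the signed count of simple spheres through the points [MS, Chapter 7]. These spheres are immersed, because having a critical point is a condition of real codimension two [W, Chapter 2].

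An immersed sphere in class $A$ has normal bundle $N$ of degree $k-1$. Its deformations through the $k$ points are governed by the index zero operator
$$\xi\longmapsto(\mathbf D\xi,\ \xi(z_1),\dots,\xi(z_k)),$$
where $\mathbf D$ is a real-linear Cauchy–Riemann operator on $N$. A nonzero solution of $\mathbf D\xi=0$ has exactly $\deg N=k-1$ zeros, counted with positive multiplicities [HLS]. So the displayed operator is invertible for *every* such $\mathbf D$. The sphere is therefore regular, and deforming $\mathbf D$ to its complex-linear part shows that its sign is $+1$.

Finally, a simple $J$-holomorphic curve can be perturbed to an immersion that is holomorphic for a nearby almost complex structure ([M, §4]; see also [LU, Lemma 3.1]). Apply this to the given sphere, and choose $k$ distinct points on the result. By regularity, this curve survives a small perturbation to generic data. So the count is positive.

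**The forms $\omega_i$.** Choose $J_i$ making $f_i$ holomorphic, standard in the Lefschetz charts and a product over $D$. The Gompf–Thurston construction [GS, §10.2] provides a closed 2-form $\eta$ that tames $J_i$ on $\ker df_i$. Scale it so that the fibers have area $\int_\Sigma\sigma$.

Over a slightly larger disc, $\eta-\sigma=d\alpha$. Let $\rho$ be a cutoff function supported in that disc and equal to $1$ on $D$, and put $\eta_i=\eta-d((\rho\circ f_i)\alpha)$. Then $\eta_i=\sigma$ over $D$. On each fiber where it was changed, $\eta_i$ is a convex combination of $\eta$ and $\sigma$, so it still tames $J_i$ on $\ker df_i$.

By compactness, $\omega_i=\eta_i+f_i^*\tau$ tames $J_i$ for both $i$ once $\tau$ is a large enough multiple of a fixed area form.
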